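# Bose-Einstein condensates in thin bubble traps of arbitrary eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bubble trap holds a condensate near an ellipsoid, with a confinement strength that varies along the surface. Non-collapsing thin-shell limits of such traps have so far been constructed only when the ellipsoid tends to a sphere. Here we remove this restriction. Working in three-dimensional Gross-Pitaevskii theory, without an ansatz, we treat all triaxial bubbles and all repulsive interactions up to the scale of the transverse level spacing. We prove a necessary and sufficient condition for collapse and obtain an effective 2D Hamiltonian that covers every non-collapsing limit. Every ellipsoid is completely filled above a critical particle number, which we enclose between explicit bounds about 5% apart. For filled shells we prove that the 3D Bogoliubov frequencies converge to those of the effective theory. Finally, we find a mode that softens as the fourth root of the distance to the filling threshold.

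## 1. Introduction

Radio-frequency dressing can confine ultracold atoms near a closed surface [1], and such bubbles have been observed in orbit [2]. The surface is in general an ellipsoid, along which the transverse zero-point energy is not constant. This is one of the obstacles to filling a bubble with a condensate [3, 4].

Several theoretical works bear on this problem. Collective modes of spherical shells are studied in [5], and ellipsoidal ground states are computed numerically in [6]. A variational Gaussian reduction on curved manifolds is developed in [7]. The perturbative reduction of [8] applies to general surfaces but requires a confinement that is uniform to leading order. In [9], a 2D model with a frozen transverse Gaussian explains an observed ring through the zero-point energy. The particle number needed to fill a sphere against gravity is estimated in [4], and first-order mode splittings of a supersolid on a spheroid are given in [10]. Rigorous reductions exist for linear problems on submanifolds [11] and for nonlinear dynamics in flat geometries and on curves [12]. A hydrodynamic limit of the linearized spectrum is analyzed in one dimension in [13].

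The closest work is that of Biral, Móller, Pelster and dos Santos [14]. For a shell of relative thickness $\delta$, they let both the distortion $\epsilon$ and the interaction parameter $P$, defined below, vanish like $\delta^2$. By perturbation theory they obtain a Hamiltonian on the sphere with a $\cos^2\nu$ potential, and they conclude that the eccentricity must be small to avoid a collapse.

In this paper we show that this conclusion is tied to their scaling of the interaction. For all ellipsoids and all bounded $P$, we prove the following.

1. The condensate collapses if and only if the anisotropy is much larger than $\delta^2+P$. In particular, a non-collapsing limit exists at every fixed eccentricity.
2. In all other cases the density converges uniformly to that of a 2D theory, which contains the Hamiltonian of [14] as its weakest-coupling case.
3. For $P\gg\delta^2$ the shell closes at a sharp critical particle number.
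4. For a closed shell, each 3D Bogoliubov frequency is asymptotically that of the 2D theory.

The form of the equations for $P\gg\delta^2$ is what a local density approximation in the spirit of [15] would suggest. Here they are derived as exact limits, together with their range of validity.

Section 2 introduces the coordinates. Section 3 defines the thin-shell limit and treats the collapse, and section 4 derives the effective Hamiltonian. Section 5 determines the critical particle number, and section 6 deals with the excitations.

## 2. Ellipsoidal coordinate system

Let the manifold $\mathcal M$ be the ellipsoid $\mathbf x\cdot B\mathbf x=A^2$, where $B=\mathrm{diag}(1,1+\epsilon',1+\epsilon)$ is positive. Its anisotropy is the difference $\eta=b_{\max}-b_{\min}$ of the extreme eigenvalues of $B$. The spheroids of [14] have $\epsilon'=0$ and $\eta=|\epsilon|$.

Instead of Gaussian normal coordinates we use the global coordinates

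$$\mathbf X=B^{1/2}\mathbf x/A=r\,\mathbf e,\qquad \mathbf e\in S^2,\qquad r=1+\delta u. \tag{1}$$

The Laplacian becomes $A^{-2}\nabla\cdot B\nabla$. We write $b=\Omega^2=\mathbf e\cdot B\mathbf e$. To first order, the distance from $\mathcal M$ is $A|r-1|/\Omega$. The average over $S^2$ is denoted by $\langle\cdot\rangle$. Scalar products in 3D refer to the measure $d\tau=d^3X/4\pi\delta$, so that $\int F\,d\tau=\langle\int F r^2du\rangle$.

For a function $\theta(\mathbf e)$, the squared gradient along the ellipsoid, in units of $A^{-2}$, is

$$|\nabla\theta|_{\mathcal M}^2=\min_t\,(\nabla\theta+t\mathbf e)\cdot B(\nabla\theta+t\mathbf e)=\nabla\theta\cdot B\nabla\theta-\frac{(\mathbf e\cdot B\nabla\theta)^2}{b}. \tag{2}$$

Each smooth $\theta$ has an extension $\Theta\in C_c^\infty(\mathbb R^3)$, linear in $\theta$, whose radial derivative at $r=1$ is the minimizing $t$. We call it the normal extension. For a spheroid, with polar angles $\nu,\phi$,

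$$\Omega^2=1+\epsilon\cos^2\nu,\qquad |\nabla\theta|^2_{\mathcal M}=\frac{1+\epsilon}{\Omega^2}|\partial_\nu\theta|^2+\frac{|\partial_\phi\theta|^2}{\sin^2\nu}. \tag{3}$$

## 3. Thin-shell limit for bubble traps

In this section we specify the potentials and the limit. We then collect some general bounds and use them to identify the collapsing regime.

### 3.1. Confinement potential and parameters

We consider $V=V_{\min}+m\omega_\perp^2A^2W(r)$, where $W\in C^3[0,\infty)$ is positive for $r\ne1$ and

$$W=\tfrac12(r-1)^2+O(|r-1|^3).$$

We also assume that $W\to\infty$ and that $W'$ grows at most polynomially. Up to these global conditions, this is the family $\Lambda^2f(\mathbf x\cdot B\mathbf x)$ of [14], with $\omega_\perp=\Lambda\Omega_0$. It includes the rf-dressed potential considered there. The local normal frequency is $\omega_\perp\Omega$.

Put $\alpha=\sqrt{\hbar/m\omega_\perp}$ and let $a_s\ge0$ be the scattering length. In units of $\hbar\omega_\perp$, and measured from $V_{\min}$, the Gross-Pitaevskii energy per particle is

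$$E[\psi]=(\psi,H_0\psi)+\frac P2\int|\psi|^4d\tau,\qquad H_0=-\frac{\delta^2}{2}\nabla\cdot B\nabla+\frac{W}{\delta^2}, \tag{4}$$

with $\|\psi\|=1$ and

$$\delta=\frac\alpha A,\qquad P=\frac{Na_s\alpha\sqrt{\det B}}{A^2},\qquad \sigma=\delta^2+P. \tag{5}$$

By a *thin-shell limit* we mean any sequence $\delta\to0$ along which $P$, $B$ and $B^{-1}$ stay bounded. Passing to a subsequence, we assume that these parameters, and the ratios of them used below, have limits, possibly infinite. Constants $c,C>0$ do not depend on $\delta$.

The functional (4) has a unique positive minimizer $\psi$, which decays at infinity [16]. Its equation and its angular density are

$$L_-\psi=0,\qquad L_-=H_0+P\psi^2-\mu,\qquad \rho(\mathbf e)=\int\psi^2r^2du, \tag{6}$$

with $\langle\rho\rangle=1$. An integration by parts gives

$$(\psi\theta,L_-\psi\theta)=\frac{\delta^2}{2}\int\psi^2\,\nabla\theta\cdot B\nabla\theta\,d\tau, \tag{7}$$

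so that $L_-\geq0$. We speak of a *collapse* if $\rho$ concentrates on a set of zero area.

### 3.2. Localization near the manifold

A fixed trial function of $u$ shows that $\mu\le2E\le C$. Evaluating (6) where $\psi$ attains its maximum $M$ gives $PM^2\le\mu$.

Since $W\ge c\min\{(r-1)^2,1\}$, there is a $U$ such that $\delta^{-2}W-\mu\ge\frac32b_{\max}$ for $|u|\ge U$ and small $\delta$. Around a point $\mathbf X_0$ with $|u_0|>U$, write $\mathbf X=\mathbf X_0+\delta\mathbf y$. In the ball $|\mathbf y|<|u_0|-U$, the function $\psi$ is a subsolution for the operator $-\frac12\nabla_y\cdot B\nabla_y+\frac32b_{\max}$. The function $2Me^{U-|u_0|}\sum_i\cosh(\sqrt3y_i)$ is a supersolution and is at least $M$ on the boundary. Hence $\psi(\mathbf X_0)\le6Me^{U-|u_0|}$.

Interior gradient and Schauder estimates [17] in the variable $\mathbf y$ cost only powers of $u$. Therefore

$$|\delta^j\nabla^j\psi|\le CMe^{-|u|/2},\qquad j=0,1,2, \tag{8}$$

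and the magnified functions $\psi(\mathbf e+\delta\mathbf y)/M$ form a precompact family in $C^2_{\rm loc}(\mathbb R^3)$. In particular, the maximum is attained at bounded $u$.

These bounds also apply to the radial ground state $R_\beta$ of the problem with $P=0$ and $B=\beta I$. We call its eigenvalue $\mu_\perp(\beta)$. By (8), $R_\beta$ exceeds half its maximum on a $u$-interval of fixed length, so the normalization bounds this maximum. Any limit of $R_\beta$ is a normalized non-negative oscillator eigenfunction, hence a Gaussian. Thus $\mu_\perp(\beta)\to\sqrt\beta/2$ and $R_1\to\varphi_0=\pi^{-1/4}e^{-u^2/2}$.

For real $\zeta(\mathbf e)$, using $2\int rR_\beta\,\partial_rR_\beta\,du=-\int R_\beta^2du$, we find

$$(R_\beta\zeta,H_0R_\beta\zeta)=\mu_\perp(\beta)\langle\zeta^2\rangle+K\langle(b-\beta)\zeta^2\rangle+\frac{\delta^2J}{2}\langle\nabla\zeta\cdot B\nabla\zeta-\zeta\,\mathbf e\cdot B\nabla\zeta\rangle, \tag{9}$$

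where $K=\frac12\int(\partial_uR_\beta)^2r^2du\to1/(4\sqrt\beta)$ and $J=\int R_\beta^2du\to1$.

### 3.3. Collapse

Suppose that $\eta/\sigma\to\infty$. The Cauchy-Schwarz inequality gives $\nabla\psi\cdot B\nabla\psi\ge\beta(\mathbf e)(\partial_r\psi)^2$, where

$$\beta(\mathbf e)=\frac1{\mathbf e\cdot B^{-1}\mathbf e}\ge b_{\min}+\frac{b_{\min}}{b_{\max}}(b-b_{\min}).$$

The function $\mu_\perp$ is concave, being an infimum of affine functions, and it converges to $\sqrt\beta/2$. Its slope on $[b_{\min},b_{\max}]$ is therefore at least $c$, and

$$E\ge\langle\mu_\perp(\beta(\mathbf e))\rho\rangle\ge\mu_\perp(b_{\min})+c\,\langle(b-b_{\min})\rho\rangle .$$

Given $t>0$, fix a smooth normalized $\zeta$ so concentrated near the axis of $b_{\min}$ that $\langle(b-b_{\min})\zeta^2\rangle\le t\eta$. Then (9) yields $E\le\mu_\perp(b_{\min})+Ct\eta+C_\zeta\sigma$. We compare the two bounds, divide by $\eta$, and let first $\delta$ and then $t$ tend to zero:

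$$\langle(b-b_{\min})\rho\rangle/\eta\to0. \tag{10}$$

If $j$ labels the axis of $b_{\max}$, then $b-b_{\min}\ge\eta e_j^2$. So the density concentrates on the great circle $e_j=0$, and **the condensate collapses whenever $\eta/(\delta^2+P)\to\infty$.** For a spheroid, (10) places it on the equator if $\epsilon>0$ and at the poles if $\epsilon<0$.

## 4. Effective Hamiltonian in the thin-shell limit

We now assume $\eta\le C\sigma$. We magnify the solution and classify its possible limits, following the blow-up method of [18]. The classification rests on the following fact, proved in Appendix A.

**Uniqueness property.** Let $d\le3$, let $\mathcal U$ be continuous on $\mathbb R^d$, and let $B$ be a constant positive matrix. There is at most one $C^2$ function $\varphi\ge0$ such that the operator $-\frac12\nabla\cdot B\nabla+\mathcal U+\varphi^2$ annihilates $\varphi$ and is non-negative on $C_c^\infty$.

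### 4.1. Transverse equation of state

Consider the 1D equation

$$-\tfrac12\Omega^2\chi''+\tfrac12u^2\chi+\chi^3=\mu\chi. \tag{11}$$

Let $\chi\geq 0$ be the minimizer of the corresponding grand-canonical energy. It is positive for $\mu>\Omega/2$ and zero otherwise, and it is unique by the property above. For $\mu>\Omega/2$ the operator $h_+=-\frac12\Omega^2\partial_u^2+\frac12u^2+3\chi^2-\mu$ is strictly positive. Hence $\chi$ depends smoothly on $\mu$, with $h_+\partial_\mu\chi=\chi$.

Let $n_1(\mu)$ be the value of $\int\chi^2du$ for $\Omega=1$. Rescaling $u$ gives the density and, for $\mu>\Omega/2$, the compressibility:

$$n=\int\chi^2du=\Omega^{3/2}n_1(\mu/\Omega),\qquad \kappa=\partial_\mu n=2\int\chi\,h_+^{-1}\chi\,du>0. \tag{12}$$

For $\Omega=1$, the implicit function theorem applied to $\chi/\sqrt{n_1}$ near $\varphi_0$ shows that $\mu$ is smooth in $n_1$ down to $n_1=0$, with

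$$\mu=\tfrac12+\frac{n_1}{\sqrt{2\pi}}+O(n_1^2). \tag{13}$$

### 4.2. Finite interaction parameter

Take a subsequence along which $\mu$ converges, and any points $\mathbf e_\delta\to\mathbf e$. By section 3.2, the functions $\sqrt P\psi(\mathbf e_\delta+\delta\mathbf y)$ have limits $\varphi\ge0$. The relations $L_-\psi=0$ and $L_-\ge0$ pass to the limit. So $\varphi$ satisfies the hypotheses of the uniqueness property with $\mathcal U=\frac12(\mathbf e\cdot\mathbf y)^2-\mu$.

The function $\chi(\mathbf e\cdot\mathbf y)$ satisfies them too, so the two coincide. Since the points were arbitrary, and (8) controls the tails,

$$\sqrt P\,\psi\to\chi(u;\Omega(\mathbf e),\mu)\quad\text{and}\quad P\rho\to n\qquad\text{uniformly}. \tag{14}$$

If $\lim P>0$, the condition $\langle n\rangle=P$ fixes $\mu$ uniquely, because $\kappa>0$. The whole sequence then converges, with no restriction on the eccentricity.

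### 4.3. Vanishing interaction parameter

Now let $\sigma\to0$, so that $B\to I$, and put

$$a=\lim\delta^2/\sigma\in[0,1],\qquad B_1=\lim\,(B-I)/\sigma. \tag{15}$$

We abbreviate $R=R_1$ and $\mu_\perp=\mu_\perp(1)$. The trial function $R$ gives $E\le\mu_\perp+C\sigma$, while $(\psi,H_0\psi)\ge(1-\eta)\mu_\perp$. Since $(\psi,H_0\psi)\le\mu=2E-(\psi,H_0\psi)$, we have $|\mu-\mu_\perp|\le C\sigma$. Let $\mu_1$ be a limit point of $(\mu-\mu_\perp)/\sigma$.

As $\mu\to\frac12$, equation (14) gives $PM^2\to0$. Every limit of $\psi(\mathbf e_\delta+\delta\mathbf y)/M$ is thus a bounded solution of $(-\Delta+u^2-1)\varphi=0$, with $u=\mathbf e\cdot\mathbf y$. Its $k$th Hermite coefficient in $u$ is a bounded solution of $(-\frac12\Delta+k)c_k=0$ on $\mathbb R^2$. Hence $c_0$ is constant and all other $c_k$ vanish. With $\xi(\mathbf e)=\int R\psi\,du$, it follows that

$$\psi=\xi\varphi_0+o(M),\qquad \delta^2\partial_i\partial_j\psi=\xi\,e_ie_j\varphi_0''+o(M) \tag{16}$$

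uniformly.

Multiply $L_-\psi=0$ by $Rr^2$ and integrate over $u$. The isotropic part of $H_0$ gives exactly $\mu_\perp\int R\psi r^2du-\frac12\delta^2\Delta_{S^2}\xi$. The remaining terms carry a factor $\eta$, $P$ or $\mu-\mu_\perp$, and we evaluate them with (8) and (16). Using $\int\varphi_0\varphi_0''=-\frac12$ and $\int\varphi_0^4=1/\sqrt{2\pi}$, we obtain, uniformly on $S^2$,

$$-\frac{\delta^2}2\Delta_{S^2}\xi+\Big[\frac{b-1}4+\frac{P\xi^2}{\sqrt{2\pi}}-(\mu-\mu_\perp)\Big]\xi=o(\sigma M+PM^3). \tag{17}$$

Next we show that $M$ is bounded. The maximum of $\xi$ is $\pi^{1/4}M(1+o(1))$, and at that point (17) gives $PM^2\le C\sigma$. This suffices if $a<1$. If $a>0$, it implies $|\Delta_{S^2}\xi|\le CM$ and hence $|\nabla\xi|\le CM$. Then $\xi\ge cM$ on a cap of fixed size, and the normalization bounds $M$.

*Case $a>0$.* The functions $\xi$ are precompact in $C^1(S^2)$. Any limit is a normalized non-negative solution of

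$$-\frac a2\Delta_{S^2}\xi+\Big[\frac{\mathbf e\cdot B_1\mathbf e}4+\frac{1-a}{\sqrt{2\pi}}\xi^2\Big]\xi=\mu_1\xi. \tag{18}$$

It is positive by the maximum principle. Since the energy is convex in $\xi^2$, it is the unique ground state. For a spheroid, (18) is the effective equation of [14].

*Case $a=0$.* Magnify $S^2$ around any convergent sequence of points on the scale $\ell=\delta/\sqrt\sigma\to0$. By (17), the limits solve $(-\frac12\Delta+\xi^2/\sqrt{2\pi}-w)\xi=0$ on $\mathbb R^2$, with the constant $w=\mu_1-\mathbf e\cdot B_1\mathbf e/4$.

The operator in brackets is non-negative. To see this, test $L_-\geq0$ with $R\zeta$, where $\zeta$ is a fixed compactly supported function of the magnified variable, use (9), and divide by $\sigma\ell^2$. The uniqueness property with $d=2$ now identifies each limit as a constant, and gives

$$\rho\to\sqrt{2\pi}\,\big(\mu_1-\tfrac14\mathbf e\cdot B_1\mathbf e\big)_+\qquad\text{uniformly}. \tag{19}$$

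The normalization fixes $\mu_1$. By (12) and (13), the right side is also the limit of $n/P$ under the constraint $\langle n\rangle=P$.

### 4.4. Resulting Hamiltonian

In each case with $\eta\le C\sigma$, the density converges uniformly to a bounded function. Together with (10), this proves that **a thin-shell limit is non-collapsing if and only if $\eta=O(\delta^2+P)$.**

The limiting equations all derive from one functional. Let $\mathcal E_1(n_1)$ be the 1D energy, defined by $\mathcal E_1'=\mu$ and $\mathcal E_1(0)=0$. Then

$$H_{\rm eff}[\xi]=\Big\langle\frac{\delta^2}2|\nabla\xi|_{\mathcal M}^2+\frac{\Omega^{5/2}}{P}\,\mathcal E_1\Big(\frac{P|\xi|^2}{\Omega^{3/2}}\Big)\Big\rangle,\qquad\langle|\xi|^2\rangle=1. \tag{20}$$

For $P,\eta=O(\delta^2)$, its leading non-constant part gives (18). For $P\gg\delta^2$, the gradient of $|\xi|$ is dropped, and minimization gives the density established in (14) and (19):

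$$\rho=\frac{\Omega^{3/2}}{P}\,n_1\Big(\frac\mu\Omega\Big)+o(1),\qquad\Big\langle\Omega^{3/2}n_1\Big(\frac\mu\Omega\Big)\Big\rangle=P. \tag{21}$$

## 5. Particular cases

### 5.1. Closing of the shell

Let $P\gg\delta^2$. The function $n$ is positive everywhere exactly when $\mu>\Omega_{\max}/2$. Therefore **the limiting density is positive on the whole ellipsoid if and only if $\lim N/N_c>1$**, where

$$N_c=\frac{A^2P_c}{a_s\alpha\sqrt{\det B}},\qquad P_c=\Big\langle\Omega^{3/2}\,n_1\Big(\frac{\Omega_{\max}}{2\Omega}\Big)\Big\rangle. \tag{22}$$

Below this threshold, an oblate spheroid carries a belt and a prolate one carries two caps. For small distortions, (13) gives $P_c\simeq\sqrt{2\pi}\,\epsilon/6$ if $\epsilon>0$ and $P_c\simeq\sqrt{2\pi}\,|\epsilon|/12$ if $\epsilon<0$. At finite eccentricity $P_c$ is of order one, so the transverse profile of a closed shell is not the frozen Gaussian used in [9, 14].

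No numerical solution is needed to estimate (22). Appendix B proves that, for all $\mu\ge\frac12$,

$$\frac{8\sqrt\pi}3\,Z(\mu)\le n_1(\mu)\le\frac{20\sqrt5}9\,Z(\mu),\qquad Z=\sqrt{s_*}\,(\mu-s_*),\qquad s_*=\frac{\mu+\sqrt{\mu^2+15/4}}5. \tag{23}$$

The lower bound is the Gaussian variational equation of state of [19]. The two constants are $4.727$ and $4.969$, with ratio $1.051$. Their mean therefore gives $N_c$ to better than 3% for every ellipsoid.

For large $P$, equations (21) and (23) show that $n/P$ is nearly constant. The number of atoms per unit area, $n/(4\pi a_s\alpha\Omega)$, then varies essentially as $1/\Omega$.

### 5.2. Experimental parameters

The $^{87}$Rb example of [14] has $\alpha=0.4\,\mu$m and $A=15\,\mu$m. With $a_s=5.3$ nm, this gives $\delta^2\approx7\times10^{-4}$ and $N\approx1.06\times10^5P/\sqrt{1+\epsilon}$. The scale $P=\delta^2$ thus corresponds to about 75 atoms, whereas $10^4$ to $10^5$ atoms fall in the regime of section 4.2.

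In [14] the admissible distortion is estimated as $\epsilon\sim\delta\approx0.027$. By section 4.4, the scaling $\epsilon\sim\delta$ is neither sufficient nor necessary. It leads to collapse if $P\ll\delta$, while finite $P$ admits finite $\epsilon$.

For example, take $\epsilon=1$. Then $\langle\Omega^{3/2}Z(\Omega_{\max}/2\Omega)\rangle\approx0.076$, and $N_c$ lies between $2.6\times10^4$ and $2.9\times10^4$. In the limiting theory, a moderate condensate therefore fills a bubble whose distortion is more than thirty times the earlier estimate.

## 6. Excitation spectrum

### 6.1. Limit of the Bogoliubov frequencies

Consider any non-collapsing limit whose density $\rho_0$ is strictly positive. By section 4, $\psi$ converges uniformly to a continuous positive function $\psi_0(u,\mathbf e)$, and $\psi\le Ce^{-|u|/2}$. To compare different $\delta$, we identify a function $F$ with $rF\in L^2(S^2\times\mathbb R)$, extended by zero.

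In units of $\omega_\perp$, the Bogoliubov equations read $L_-F=\omega G$ and $L_+G=\omega F$, with $L_+=L_-+2P\psi^2$. Let $0=\omega_0<\omega_1\le\dots$ be the frequencies. We first assume $a=\lim\delta^2/\sigma<1$. Then $L_+>0$, and the numbers $\omega_k^2/\delta^2\sigma$ are the min-max values of $\mathcal D_\delta/\mathcal C_\delta$, where

$$\mathcal D_\delta[F]=\delta^{-2}(F,L_-F),\qquad\mathcal C_\delta[F]=\sigma(F,L_+^{-1}F). \tag{24}$$

*The numerator.* Suppose that $\|F\|$ and $\mathcal D_\delta[F]$ are bounded. Since $L_-\ge\delta^{-2}W-\mu$, the weight of $F$ in $|u|>U$ is at most $C/U^2$ for small $\delta$. On $|u|\le U$ we have $\psi\ge c_U>0$. By (7), the quotient $F/\psi$ is bounded in $H^1$ there, and its $u$-derivative is $O(\delta)$ in $L^2$.

By Rellich's theorem, a subsequence of $F$ converges in norm to $\psi_0\theta(\mathbf e)$ with $\theta\in H^1(S^2)$. Equation (2), weak lower semicontinuity and the limit $U\to\infty$ give

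$$\liminf\mathcal D_\delta[F]\ge\mathcal D[\theta]=\tfrac12\langle\rho_0|\nabla\theta|_{\mathcal M}^2\rangle. \tag{25}$$

Conversely, let $\Theta$ be the normal extension of a smooth $\theta$, formed with the limiting $B$. Then (7) gives $\mathcal D_\delta[\psi\Theta]\to\mathcal D[\theta]$.

*The denominator.* For a suitable $U$ we have $L_-\ge1-(1+\mu)\mathbf 1_{|u|\le U}$. Also $L_+\ge tL_-+2Pc_U^2\mathbf 1_{|u|\le U}$ for $0\le t\le1$. Choosing $t$ to be a small multiple of $P$ yields $L_+\ge cP$.

Hence, if $F\to\psi_0\theta$ in norm, the functions $Q=\sigma L_+^{-1}F$ are bounded. To find the limit of $\mathcal C_\delta[F]=(F,Q)$, it is enough to identify their weak limit.

If $\lim P>0$, then $L_+v\to h_+v$ for each $v\in C_c^\infty(S^2\times\mathbb R)$. The weak limit solves $h_+Q=\sqrt P\,\theta\chi$ for almost every $\mathbf e$. By (12),

$$\mathcal C_\delta[F]\to\mathcal C[\theta]=\tfrac12\langle\kappa\theta^2\rangle. \tag{26}$$

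If $\sigma\to0$, we use $(Q,L_-Q)\le\sigma(Q,F)\le C\sigma$. By (7), $\partial_u(Q/\psi)\to0$ locally in $L^2$, so the weak limit has the form $\psi_0\vartheta(\mathbf e)$. Testing $\sigma^{-1}L_+Q=F$ with $\psi$ times the normal extension of a smooth $\zeta$ gives

$$\frac a2\langle\rho_0\nabla\vartheta\cdot\nabla\zeta\rangle+\frac{2(1-a)}{\sqrt{2\pi}}\langle\rho_0^2\vartheta\zeta\rangle=\langle\rho_0\theta\zeta\rangle. \tag{27}$$

For $a=0$ the gradient term disappears by the Cauchy-Schwarz inequality. For $a>0$ it converges because $\psi\nabla(Q/\psi)$ is bounded in $L^2$ and its radial part is paired with a factor that tends to zero.

Equation (27) determines $\vartheta$ uniquely, and $\mathcal C[\theta]=\langle\rho_0\theta\vartheta\rangle$. For $a=0$ this is (26) with $\kappa=\sqrt{2\pi}$, in agreement with (13). For $a>0$, the pair $\mathcal D,\mathcal C$ is the Bogoliubov problem of (18). In every case $\mathcal C$ is bounded and positive definite.

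*The eigenvalues.* Take the normal extensions of the first $k+1$ limiting eigenfunctions and multiply them by $\psi$. This trial space shows that $\limsup\omega_k^2/\delta^2\sigma$ is at most the $k$th min-max value of $\mathcal D/\mathcal C$.

For the opposite inequality, take $\mathcal C_\delta$-orthonormal eigenfunctions $F_0,\dots,F_k$. Their norms are bounded, since otherwise some $F_j/\|F_j\|$ would have a nonzero limit with $\mathcal C=0$. A subsequence therefore converges to $k+1$ functions that are $\mathcal C$-orthonormal. Applying (25) on their span gives the lower bound.

Finally, let $a=1$, so that $P=o(\delta^2)$. From $L_-\le L_+\le L_-+CP$ we get $\lambda_k^2\le\omega_k^2\le\lambda_k(\lambda_k+CP)$, where $\lambda_k$ are the eigenvalues of $L_-$. The preceding argument, with $\|F\|^2$ as denominator, shows that $\lambda_k/\delta^2$ tends to the $k$th excitation energy of the linear equation (18).

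We conclude that **for a closed shell and each fixed $k\ge1$, the ratio of $\omega_k$ to the $k$th frequency of the 2D theory tends to one.** For $P=O(\delta^2)$, the 2D frequencies are those of (18), multiplied by $\sigma$. For $P\gg\delta^2$, and at any eccentricity, they are the min-max values of

$$\omega^2=\delta^2\,\frac{\langle n\,|\nabla\theta|_{\mathcal M}^2\rangle}{\langle\kappa\,|\theta|^2\rangle},\qquad n=\Omega^{3/2}n_1(\mu/\Omega),\qquad\kappa=\Omega^{1/2}n_1'(\mu/\Omega). \tag{28}$$

These are the sound modes of (20).

### 6.2. Soft mode of a prolate shell

Fix $-1<\epsilon<0$ and let $w=\mu-\frac12\downarrow0$ in (28). With $x=\cos\nu$, the axisymmetric modes obey

$$-(p\theta')'=\frac{\omega^2}{\delta^2}\kappa\theta,\qquad p=\frac{(1+\epsilon)(1-x^2)\,n}{\Omega^2}.$$

Near the equator $n\simeq\sqrt{2\pi}(w+|\epsilon|x^2/4)$, so that

$$\mathcal R=\int_0^{1/2}\frac{dx}p\simeq\frac{\sqrt{\pi/2}}{(1+\epsilon)\sqrt{|\epsilon|w}}.$$

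Consider the lowest odd mode. The odd trial function equal to $\int_0^{\min(x,1/2)}dx'/p$ for $x>0$ gives $\omega^2/\delta^2\le(1+o(1))/(\mathcal R\langle\kappa\rangle)$.

The eigenfunction itself is positive on $(0,1]$ and satisfies $p\theta'=(\omega/\delta)^2\int_x^1\kappa\theta$. It is therefore increasing. Bounding $\theta$ by $\theta(1)$ on the right and integrating $\theta'$ over $(0,1)$ gives the matching lower bound. Since $P-P_c\simeq\langle\kappa\rangle w$, we obtain

$$\omega^2\simeq\delta^2\,\frac{1+\epsilon}{\langle\kappa\rangle^{3/2}}\sqrt{\frac{2|\epsilon|}\pi(P-P_c)}. \tag{29}$$

With $\delta\to0$ taken first, the frequency of the oscillation between the two hemispheres thus vanishes as $(N-N_c)^{1/4}$. This is a spectroscopic signature of the closing of the shell.

### 6.3. Perturbative solutions

For a slightly distorted spheroid at fixed $P>0$, put $\gamma_1=\mu n_1'/n_1$ and $\gamma_2=\mu n_1''/n_1'$. Let $\mathcal P_j$ denote the Legendre polynomials in $\cos\nu$. Up to constants, the relative changes of $n$ and $\kappa$ are $\frac\epsilon3(\frac32-\gamma_1)\mathcal P_2$ and $\frac\epsilon3(\frac12-\gamma_2)\mathcal P_2$. By (3), the squared gradient changes by $\epsilon\sin^2\nu\,|\partial_\nu\theta|^2$.

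For a spherical harmonic $Y=Y_l^m$ with $\langle|Y|^2\rangle=1$ and $L=l(l+1)$, we have

$$\langle\mathcal P_2|Y|^2\rangle=q=\frac{L-3m^2}{4L-3},\quad\langle\mathcal P_2|\nabla Y|^2\rangle=(L-3)q,\quad\langle\sin^2\nu\,|\partial_\nu Y|^2\rangle=\frac{L+(2L+3)q}3.$$

Inserting these into (28) and dividing by the mean over the multiplet gives

$$\frac{\omega_{lm}^2}{\overline{\omega_l^2}}=1+\frac{\epsilon q}3\Big[3-\gamma_1+\gamma_2+\frac{3\gamma_1-3/2}{L}\Big]+O(\epsilon^2). \tag{30}$$

For small $P$ the terms in $\gamma_1$ dominate, and (30) reduces to the strong-coupling form of the splitting in [14].

The authors of [14] ask why the first-order shift of the mode $(l,m)=(3,2)$ vanishes, and whether its frequency is independent of the eccentricity. The splitting is proportional to $q$, which vanishes exactly when $(2l+1)^2-12m^2=1$. This Pell equation, familiar from the zeros of $3j$ symbols, has infinitely many solutions $(l,|m|)=(3,2),(48,28),(675,390),\dots$

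The cancellation does not persist. In their model, with energies in units of $\hbar^2/mA^2$, $g=P/(\sqrt{2\pi}\delta^2)$ and $\lambda=\epsilon/4\delta^2$, Appendix C gives

$$\omega_{32}^2=12(3+g)+\frac{32\,(1470+21g-143g^2-30g^3)}{165\,(3+2g)^2(5+g)(21+2g)}\,\lambda^2+O(\lambda^3). \tag{31}$$

The second-order coefficient is nonzero for every $g\ge0$ except the single value $g\approx2.62$.

## 7. Summary and conclusions

We have classified the thin-shell limits of ellipsoidal bubble traps with bounded interaction parameter. Collapse is avoided exactly when $\eta=O(\delta^2+P)$, so a thin bubble need not be nearly spherical. The Hamiltonian (20) describes the ground state in every non-collapsing limit, and the low-lying spectrum whenever the shell is closed. It yields the critical particle number (22) and the soft mode (29) at finite eccentricity.

These results hold within zero-temperature Gross-Pitaevskii theory, without gravity or variations of the Rabi frequency. We have not obtained convergence rates in $\delta$, nor the spectrum of shells that are not closed.

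## Appendix A. Proof of the uniqueness property

A linear change of variables makes $B=I$. Let $\varphi_1,\varphi_2$ be two such functions, put $D=\varphi_1^2-\varphi_2^2$, and let $\zeta\in C_c^\infty$. By the strong maximum principle, each $\varphi_i$ is positive or identically zero.

If both are positive, then $2D=\Delta\varphi_1/\varphi_1-\Delta\varphi_2/\varphi_2$. We multiply by $D\zeta^2$, which localizes the argument of Brezis and Oswald [20]. With $v=\ln(\varphi_1/\varphi_2)$, an integration by parts gives

$$\int D^2\zeta^2=-\frac12\int(\varphi_1^2+\varphi_2^2)\zeta^2|\nabla v|^2-\int D\zeta\,\nabla\zeta\cdot\nabla v\le\frac12\int|D|\,|\nabla\zeta|^2.$$

The last step completes the square and uses $|D|\le\varphi_1^2+\varphi_2^2$. If $\varphi_2=0$, the same inequality follows by testing $-\frac12\Delta+\mathcal U\ge0$ with $\zeta\varphi_1$.

Now set $\zeta=\zeta_0^2$. The Cauchy-Schwarz inequality gives $\int D^2\zeta_0^4\le4\int|\nabla\zeta_0|^4$. For a cutoff at radius $r_0$, the right side is $O(r_0^{d-4})$, which tends to zero. Hence $D=0$.

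## Appendix B. Bounds on the equation of state

Let $\Omega=1$ and $\mu>\frac12$. Define

$$\varrho=\frac{\chi^2}{n_1},\qquad s=\int u^2\varrho\,du,\qquad T=\frac1{2n_1}\int\chi'^2du,\qquad I=\frac{n_1}2\int\varrho^2du .$$

Equation (11) and the virial identity give $\mu=T+s/2+2I$ and $2T-s+I=0$. Thus $I=\frac23(\mu-s)$ and $T=\frac56s-\frac13\mu$. The uncertainty relation $T\ge1/(8s)$ then implies $s\ge s_*$.

For the upper bound, apply the Cauchy-Schwarz inequality to $\int\varrho\,(5s-u^2)_+du\ge4s$. This gives $\int\varrho^2du\ge3/(5\sqrt{5s})$, so that $n_1\le\frac{20\sqrt5}9\sqrt s\,(\mu-s)$. The right side decreases for $s>\mu/3$, and $s_*>\mu/3$, so we may replace $s$ by $s_*$.

For the lower bound, note that the minimal grand-canonical energy equals $-n_1I$. A Gaussian with density variance $s_*$ and squared norm $t$ has grand-canonical energy $-\frac43(\mu-s_*)t+t^2/(4\sqrt{\pi s_*})$. Minimizing over $t$ yields

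$$\tfrac{16}9\sqrt{\pi s_*}\,(\mu-s_*)^2\le n_1I\le\tfrac23n_1(\mu-s_*).$$

This completes the proof of (23).

## Appendix C. Second-order shift of the mode (3, 2)

Put $\hat T=-\frac12\Delta_{S^2}$ and $t=-2\lambda/[3(3+2g)]$. We use $\mathcal P_2^2=\frac15+\frac27\mathcal P_2+\frac{18}{35}\mathcal P_4$. The normalized ground state of $(\hat T+\lambda\cos^2\nu+g\xi^2)\xi=\mu\xi$ is $\xi=1+t\mathcal P_2+t^2\xi_2+O(t^3)$, with

$$\xi_2=-\frac1{10}+c_2\mathcal P_2+\frac{18}{35}\,\frac{3-g}{10+2g}\,\mathcal P_4 .$$

The value of $c_2$ is not needed. The operators $L_-=\hat T-(\hat T\xi)/\xi$ and $L_+=L_-+2g\xi^2$ are, to second order,

$$L_-=\hat T-3t\mathcal P_2+t^2U_2,\qquad L_+=\hat T+2g+(4g-3)t\mathcal P_2+t^2(U_2+2gS_2),$$

where $U_2=3\mathcal P_2^2-\hat T\xi_2$ and $S_2=\mathcal P_2^2+2\xi_2$.

The function $\mathcal P_2Y_3^2$ is a multiple of $Y_5^2$, with squared coefficient $1/11$. With $h=3(3-g)/[55(5+g)]$, the expectation values of $U_2$ and $S_2$ in $Y_3^2$ are therefore $\frac3{11}+10h$ and $-\frac6{55}-2h$.

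In the sector $m=2$, the operator $L_+L_-$ has the simple unperturbed eigenvalues $6(6+2g)$ for $l=3$ and $15(15+2g)$ for $l=5$. Its two first-order matrix elements between these states are $9(6g-7)/\sqrt{11}$ and $9(2g-7)/\sqrt{11}$. The coefficient of $t^2$ in $\omega_{32}^2$ is thus

$$\frac{9-12g}{11}+(12+2g)\Big(\frac3{11}+10h\Big)-12g\Big(\frac6{55}+2h\Big)-\frac{9(6g-7)(2g-7)}{11(21+2g)}=\frac{24\,(1470+21g-143g^2-30g^3)}{55\,(5+g)(21+2g)},$$

which gives (31). By Descartes' rule of signs, the cubic has exactly one positive root.
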